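\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{claim}{Claim}

\newcommand{\fdia}{\Diamond^{\scriptscriptstyle\mathsf{F}}}
\newcommand{\bdia}{\Diamond^{\scriptscriptstyle\mathsf{B}}}
\newcommand{\Prop}{\mathtt{X}}
\newcommand{\MSO}{\mathtt{MSO}}
\newcommand{\GSO}{\mathtt{GSO}}
\newcommand{\Flat}{\mathtt{MLC}_{\chi}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\nxt}{\mathsf{next}}
\def\labelitemi{--}

\title{Bisimulation invariance on finite trees\\ with the converse modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the properties of finite oriented trees that are definable in monadic second-order logic and invariant under two-way bisimulation. A property is of this kind if and only if both it and its negation are definable, with auxiliary propositional variables, in a flat modal fixpoint logic with converse that has a single fixpoint connective. We then show that this fragment is strictly more expressive than the two-way mu-calculus. Hence the Janin-Walukiewicz theorem fails on finite trees once the converse modality is present, and the Gr\"adel-Hirsch-Otto theorem for guarded fixpoint logic fails on finite acyclic structures. The separating property is not expressible by any monadic second-order formula that is invariant on all finite models.
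\end{abstract}

\section{Introduction}

The \emph{two-way $\mu$-calculus} \cite{vardi} extends Kozen's modal $\mu$-calculus \cite{kozen} with a modality for the converse of the accessibility relation. It contains propositional dynamic logic with converse and many temporal logics with past operators. It also contains the \emph{flat} fixpoint logics with converse studied by Enqvist \cite{enqvist}, following Santocanale and Venema \cite{sv}.

The usual reason for treating a $\mu$-calculus as the natural limit of such a family is expressive completeness. Janin and Walukiewicz \cite{jw} proved that the modal $\mu$-calculus is the bisimulation-invariant fragment of monadic second-order logic $\MSO$. Gr\"adel, Hirsch and Otto \cite{gho} proved the corresponding theorem for guarded fixpoint logic, which includes the converse modality, and guarded second-order logic $\GSO$. Both proofs unravel models into infinite trees, and so they do not apply when invariance is only assumed for a class of finite models.

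For first-order logic, finite versions are due to Rosen \cite{rosen} and, with converse, to Otto \cite{otto}. For $\MSO$ without converse, finite trees are the easy case. Blumensath and Wolf \cite{bw} treat them along with several larger classes, and Colcombet, Doumane and Kuperberg \cite{cdk} recently proved the theorem for the class of all finite models. With converse, the closest result we know of is that of Pflueger, Marti and Kostylev \cite{pmk}. They show that over finite models the two-way $\mu$-calculus is the invariant fragment of a least fixpoint logic lying between first-order logic and $\MSO$.

Here we treat full $\MSO$ with converse over \emph{finite trees}. Since the logic can follow an edge in both directions, we allow the edges of a tree to point either way. One might expect the two-way $\mu$-calculus to be expressively complete for these models, but it is not. Consider the following property of a tree in which some states are marked $a$ or $b$:
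\begin{quote}
$(\ast)$ The states can be labelled with residues modulo $3$ so that marked states have label $0$, and every state not marked $b$ has a neighbour whose label is one greater than its own.
\end{quote}
We shall see that $(\ast)$ is invariant under two-way bisimulations between finite trees, and that no formula of the two-way $\mu$-calculus or of guarded fixpoint logic defines it there.

Our main result also identifies what takes the place of the $\mu$-calculus. The invariant $\MSO$ properties of finite trees are exactly those that can be defined, together with their negations, using auxiliary variables in the flat logic whose only fixpoint connective expresses undirected reachability. In the terminology of abstract model theory \cite{mss}, the invariant fragment is the \emph{$\Delta$-closure} of this flat logic. It follows that invariance on finite trees is decidable.

The proofs use the standard composition method for $\MSO$. The positive part turns a tree automaton into a labelling described by cover modalities, an idea that goes back to \cite{jw}. The additional difficulty with converse is that a modal formula cannot stop a state from having several parents, so the labelling has to remain sound when this happens. The negative part rests on the observation that a finite tree contains an exact copy of each of its bounded morphic images, and that this copy can be chosen to respect any prescribed choice of witnesses.

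We do not settle whether the two-way $\mu$-calculus is expressively complete over the class of \emph{all} finite models. In fact our proof shows that $(\ast)$ cannot be extended to a counterexample for that class.

\section{Fixpoint logics with converse on finite trees}

\subsection{Syntax and semantics}

Let $\Prop$ be a finite set of propositional variables. A \emph{model} is a triple $(W,R,V)$ with $W \neq \emptyset$, $R \subseteq W \times W$ and $V : \Prop \to \mathcal{P}W$. The \emph{colour} of a state is the set of variables true at it, and its \emph{neighbours} are its successors and its predecessors. We follow the notation of \cite{enqvist}: $\fdia\varphi$ holds at the states with a successor satisfying $\varphi$, and $\bdia\varphi$ at those with a predecessor satisfying $\varphi$. We call $\mathsf{F}$ and $\mathsf{B}$ \emph{directions}, and write $\overline{d}$ for the direction opposite to $d$. For a finite set $\Phi$ of formulas, the \emph{cover modality} is the abbreviation
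$$\nabla^d \Phi := \bigwedge_{\varphi\in\Phi}\Diamond^d\varphi \;\wedge\; \neg\Diamond^d\neg\bigvee\Phi .$$

The two-way $\mu$-calculus is built from variables by the boolean connectives, $\fdia$, $\bdia$ and least fixpoints $\mu x.\varphi$ for $\varphi$ positive in $x$. Each of its formulas translates into an $\MSO$ formula with one free individual variable. The flat logic $\Flat$ is the fragment in which the only fixpoint construct is
$$\sharp_\chi\varphi := \mu x.\,\varphi \vee \fdia x \vee \bdia x \qquad (x \text{ not free in } \varphi).$$
We put $\mathsf{A}\varphi := \neg\sharp_\chi\neg\varphi$. In a connected model this says that $\varphi$ is true everywhere. For the models considered here, $\GSO$ is the extension of $\MSO$ with quantification over sets of edges.

\begin{defi}
A \emph{tree} is a finite model in which $R$ is irreflexive and asymmetric, and whose underlying undirected graph is connected and acyclic. For neighbours $u,v$ in a tree we put $d(u,v) = \mathsf{F}$ if $uRv$, and $d(u,v) = \mathsf{B}$ if $vRu$. A \emph{pointed tree} $(T,r)$ is a tree together with any one of its states.
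\end{defi}

Thus all trees in this paper are finite, and a state may have several predecessors.

\subsection{Invariance and projective definability}

By a \emph{bisimulation} we mean a two-way bisimulation: related states have the same colour, and the usual back and forth conditions hold for both $R$ and its converse. A \emph{bounded morphism} is a function whose graph is a bisimulation. Formulas of the two-way $\mu$-calculus are invariant under bisimulations between arbitrary models. Note that a map $f$ between trees is a bounded morphism iff it preserves colours and edges, and each neighbour of $f(v)$ is the image of a neighbour of $v$. Such a map is always onto.

\begin{defi}
Let $\cK$ be a class of pointed trees over $\Prop$.
\begin{itemize}
\item $\cK$ is \emph{invariant} if it contains every pointed tree that is bisimilar to one of its members.
\item $\cK$ is \emph{closed under preimages} if $(T,f(r)) \in \cK$ implies $(S,r) \in \cK$, for every bounded morphism $f : S \to T$ between trees.
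\item $\cK$ is \emph{projective} if there is an $\Flat$-formula $\psi$, possibly with variables outside $\Prop$, such that $(T,r) \in \cK$ iff $\psi$ is true at $r$ under some valuation of these additional variables in $T$.
\end{itemize}
Complements are taken within the class of pointed trees over $\Prop$.
\end{defi}

The main theorem reads as follows.

\begin{theo}
\label{t:main}
\leavevmode
\begin{enumerate}
\item A class of pointed trees is $\MSO$-definable and closed under preimages iff it is projective.
\item A class of pointed trees is $\MSO$-definable and invariant iff both it and its complement are projective.
\item The pointed trees satisfying $(\ast)$ form an $\MSO$-definable and invariant class. It is not defined by any formula of the two-way $\mu$-calculus, nor by any $\GSO$ formula that is bisimulation-invariant on all finite models.
\end{enumerate}
\end{theo}

\subsection{Types}
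\label{s:types}

A \emph{branch} is a pair $(d,(T,r))$ consisting of a direction and a pointed tree; we call $r$ its root. Given a colour $c$ and a finite, possibly empty, list $\vec{B}$ of branches, we form a pointed tree $c[\vec{B}]$ as follows. Take the disjoint union of the branches and add a new root of colour $c$. Make the root of each branch a successor of the new root if the branch has direction $\mathsf{F}$, and a predecessor otherwise.

The \emph{$k$-type} of a pointed tree is the set of $\MSO$ formulas of quantifier rank at most $k$ that it satisfies. The $k$-type of a branch consists of its direction and the $k$-type of its pointed tree. There are finitely many $k$-types.

A \emph{wire} in a model is a simple path whose edges alternate in direction, and whose inner states have empty colour and meet no other edges. We use three standard facts. The first two are instances of the composition method; see \cite{ce,makowsky}.

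\begin{itemize}
\item[(F1)] For each $k$ there is $t \geq 1$ such that the $k$-type of $c[\vec{B}]$ depends only on $c$ and on the number of branches of each $k$-type in $\vec{B}$, counted up to the threshold $t$.
\item[(F2)] For each $\GSO$ formula $\varphi(x)$ there is an even $N \geq 4$ with the following property. Suppose that a wire in a finite model is replaced by another with the same end states and the same first direction, and that the two lengths are at least $N-1$ and congruent modulo $N$. Then the truth value of $\varphi$ is unchanged at all states other than the inner states of the wire.
\item[(F3)] It is decidable whether an $\MSO$ sentence holds in all trees \cite{tw}.
\end{itemize}
For (F2), recall that the theories of bounded rank of wires of even length, with a fixed first direction, form a finite cyclic semigroup under concatenation. Any sufficiently large multiple of twice its period can serve as $N$.

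\section{Sections of bounded morphisms}

We start with the property of trees that separates them from finite models in general.

\begin{defi}
Let $f : T \to M$ be a bounded morphism from a tree onto a model. A \emph{preference} for $f$ selects, for each state $v$ of $T$ and each successor $y$ of $f(v)$, exactly one successor of $v$ that is mapped to $y$, and likewise for predecessors. The selected states are the \emph{preferred neighbours} of $v$.
\end{defi}

Preferences exist by the back conditions. Moreover, if we prescribe one neighbour at each of any number of states, there is a preference that selects all the prescribed neighbours.

\begin{prop}
\label{p:section}
Let $f : T \to M$ be a bounded morphism from a tree onto a model, and fix a preference for $f$. Then there is a subtree $S$ of $T$ that contains the preferred neighbours of all its states, and on which $f$ is an isomorphism onto $M$. In particular, $M$ is a tree.
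\end{prop}

\begin{proof}
Let $S$ be a minimal non-empty set of states that is closed under preferred neighbours. By minimality, any state of $S$ can be reached from any other by repeatedly moving to a preferred neighbour. So $S$ is connected, and is therefore a tree.

Let $u,v \in S$ be neighbours. In a tree, every walk from $u$ to $v$ contains the step from $u$ to $v$. Applying this to a walk along preferred neighbours, we see that $v$ is preferred by $u$. Hence the neighbours of $u$ within $S$ are exactly its preferred neighbours.

Write $M = (W,R,V)$. It follows that for each $(x,y) \in R$, the edges of $S$ mapped to $(x,y)$ form a bijection between $S \cap f^{-1}(x)$ and $S \cap f^{-1}(y)$. Since $M$ is connected, all the sets $S \cap f^{-1}(x)$ have the same size $e \geq 1$. So $S$ has $e|W|$ states and $e|R|$ edges. A tree has one more state than it has edges, whence $e(|W|-|R|) = 1$ and $e = 1$. Thus the restriction of $f$ to $S$ is bijective on states and on edges.
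\end{proof}

\begin{prop}
\label{p:invariance}
A class of pointed trees is invariant iff both it and its complement are closed under preimages.
\end{prop}

\begin{proof}
The direction from left to right is clear. For the converse, let $(T,r)$ and $(T',r')$ be bisimilar. Form the quotient of the disjoint union of $T$ and $T'$ by bisimilarity, and let $M$ be the connected component of the class $s$ containing $r$ and $r'$. The quotient map restricts to bounded morphisms from $T$ and from $T'$ onto $M$. By Proposition \ref{p:section}, $M$ is a tree. Hence each of $(T,r)$ and $(T',r')$ belongs to the class iff $(M,s)$ does.
\end{proof}

\section{Networks}

In this section we prove the first two parts of Theorem \ref{t:main}. It is convenient to begin with trees that have no distinguished state. Fix a class $\cL$ of such trees that is defined by an $\MSO$ sentence, say of rank $k$, and assume:
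\begin{quote}
if $T \in \cL$ and there is a bounded morphism from a tree $S$ to $T$, then $S \in \cL$.
\end{quote}
From now on ``type'' means $k$-type, $Q$ is the set of types of branches, and $t$ is the threshold given by (F1).

\subsection{Basic definitions}

A network will attach two sets of types to each edge, one for each side. We need sets because a modal formula cannot control how many neighbours of each kind a state has.

\begin{defi}
A \emph{port} is a triple $p = (d,O,I)$, where $d$ is a direction and $O,I \subseteq Q$. We call $O$ its \emph{outer} set and $I$ its \emph{inner} set. The \emph{mate} of $p$ is the port $\overline{p} = (\overline{d},I,O)$. The finite set of all ports is denoted by $\Pi$.
\end{defi}

\begin{defi}
Let $(p_j)_{j \in J}$ be a finite family of ports, where $p_j = (d_j,O_j,I_j)$. A \emph{supply} for this family is a finite list $\vec{B}$ of branches, each of which is assigned an index $j \in J$ such that its type is in $O_j$. The supply \emph{covers} $j$ if some branch is assigned $j$. The family is \emph{coherent} for a colour $c$ if:
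\begin{itemize}
\item[(C1)] whenever $j \in J$ and a supply $\vec{B}$ covers every index except possibly $j$, the type of the branch $(\overline{d_j},c[\vec{B}])$ is in $I_j$;
\item[(C2)] whenever a supply $\vec{B}$ covers every index, $c[\vec{B}] \in \cL$.
\end{itemize}
\end{defi}

\begin{defi}
A \emph{network} on a tree assigns to each state $v$ a family $(p^v_j)_{j \in J_v}$ that is coherent for the colour of $v$, and a surjection $\pi_v$ from the neighbours of $v$ onto $J_v$. Writing $p(v,u)$ for $p^v_{\pi_v(u)}$, we require for all neighbours $u,v$ that $p(v,u)$ has direction $d(v,u)$ and that $p(u,v)$ is its mate. The network is \emph{exact} if every $\pi_v$ is a bijection.
\end{defi}

\begin{prop}
\label{p:sound}
Every tree that carries a network belongs to $\cL$.
\end{prop}

\begin{proof}
For neighbours $u,v$, let $T_{uv}$ be the branch with direction $d(u,v)$ and root $v$ whose states are those on the side of $v$ when the edge between $u$ and $v$ is removed. We show by induction on the size of $T_{uv}$ that its type is in the outer set of $p(u,v)$.

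The branches $T_{vw}$, for the neighbours $w \neq u$ of $v$, are smaller. By the induction hypothesis they form a supply for the family at $v$ when $T_{vw}$ is assigned the index $\pi_v(w)$. Since $\pi_v$ is surjective, this supply covers every index except possibly $\pi_v(u)$. By (C1), the type of $T_{uv}$ is in the inner set of $p(v,u)$, which is the outer set of $p(u,v)$.

Now take any state $v$. The branches $T_{vw}$ for all neighbours $w$ of $v$ form a supply covering every index, so the tree is in $\cL$ by (C2).
\end{proof}

\subsection{Constructing networks}

\begin{prop}
\label{p:exact}
Every tree in $\cL$ carries an exact network.
\end{prop}

\begin{proof}
Let $T \in \cL$ and let $u,v$ be neighbours in $T$. Say that a branch $(d,(S,s))$ \emph{imitates} $(u,v)$ if $d = d(u,v)$ and there is a map $h : S \to T$ such that:
\begin{itemize}
\item $h$ preserves colours and edges, and $h(s) = v$;
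\item for every state $x$ of $S$ and every neighbour $y$ of $h(x)$, some neighbour of $x$ is mapped to $y$, except possibly when $x = s$ and $y = u$.
\end{itemize}
Let $O(u,v)$ be the set of types of the branches that imitate $(u,v)$. We index the ports at $v$ by the neighbours of $v$, and set
$$p(v,u) = (d(v,u),\,O(v,u),\,O(u,v)).$$
The conditions on directions and mates hold, so it remains to check coherence.

Let $c$ be the colour of $v$ and let $\vec{B}$ be a supply for the family at $v$. Replace each branch assigned to a neighbour $w$ by a branch of the same type that imitates $(v,w)$, and call the result $\vec{B}'$. By (F1), $c[\vec{B}]$ and $c[\vec{B}']$ have the same type. Define $h : c[\vec{B}'] \to T$ by sending the root to $v$ and using the given maps on the branches. Then $h$ preserves colours and edges. The root of each branch now has a neighbour mapped to $v$, so the condition on neighbours holds without exception at all states other than the new root.

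If the supply covers every neighbour of $v$ except possibly $u$, then the branch $(d(u,v),c[\vec{B}'])$ imitates $(u,v)$, and so its type is in $O(u,v)$. This gives (C1). If it covers every neighbour, then $h$ is a bounded morphism, and $c[\vec{B}'] \in \cL$ by our assumption on $\cL$. This gives (C2).
\end{proof}

An exact network may need arbitrarily many ports at a state, and so cannot be described with finitely many variables. We cannot simply identify equal ports at a state, since this would admit new supplies and could destroy coherence. Instead we shall construct an exact network on a pruned tree and transfer it to the original one.

In a pointed tree, the \emph{parent} of a state other than the root is its neighbour on the path to the root. Put
$$n = t \cdot |Q| \cdot 2^{|\Pi|}.$$

\begin{defi}
A network on a pointed tree is \emph{small} if $J_v \subseteq \{0,\ldots,n\}$ for every state $v$, and $\pi_v(u) = 0$ holds precisely when $u$ is the parent of $v$.
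\end{defi}

We also need networks on a branch $B = (d,(T,r))$. These are defined as for trees, except that $r$ is given one extra, formal neighbour in direction $\overline{d}$. It counts as the parent of $r$ and has no ports of its own. The port that $r$ assigns to it is called the \emph{top port}. Let $\Ex(B)$ and $\Sm(B)$ be the sets of top ports of the exact and of the small networks on $B$, respectively.

\begin{prop}
\label{p:small}
Every tree in $\cL$ carries a small network, for any choice of root.
\end{prop}

\begin{proof}
We first treat branches.

\begin{claim}
\label{c:prune}
For every branch $B$ there is a branch $B^*$ of the same type such that $\Ex(B^*) \subseteq \Sm(B)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:prune}]
We use induction on the size of $B = (d,c[B_1,\ldots,B_m])$, where $m \geq 0$. Write $i \approx i'$ if $B_i$ and $B_{i'}$ have the same type and $\Ex(B_i^*) = \Ex(B_{i'}^*)$. Form a set $J \subseteq \{1,\ldots,m\}$ by keeping $t$ members of each $\approx$-class, or the whole class if it has fewer than $t$ members. Then $|J| \leq n$. Choose $\rho : \{1,\ldots,m\} \to J$ such that $\rho(i) \approx i$ for all $i$ and $\rho(j) = j$ for $j \in J$. Put
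$$B^* = (d,\,c[(B_j^*)_{j \in J}]).$$
Each type occurs equally often among the $B_i$ and among the $B_j^*$ with $j \in J$, or else occurs at least $t$ times in both lists. So $B^*$ has the same type as $B$, by (F1).

Consider an exact network on $B^*$ with top port $p$. For $j \in J$, let $p_j$ be the port at the root that leads to $B_j^*$. The restriction of the network to $B_j^*$ is exact and has top port $\overline{p_j}$. Hence, for each $i$,
$$\overline{p_{\rho(i)}} \in \Ex(B^*_{\rho(i)}) = \Ex(B_i^*) \subseteq \Sm(B_i).$$
Choose a small network on each $B_i$ with top port $\overline{p_{\rho(i)}}$. Give the root of $B$ the same coherent family as the root of $B^*$. Send its formal parent to the index of the top port, and send the root of $B_i$ to the index that was used for $B^*_{\rho(i)}$. This assignment is surjective because $\rho$ is. The conditions on directions and mates hold by our choice of the top ports. After renaming the index of the top port to $0$, and the other indices injectively into $\{1,\ldots,n\}$, we have a small network on $B$ with top port $p$.
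\end{proof}

Now let $T = c[B_1,\ldots,B_m] \in \cL$, and choose $J$ and $\rho$ as in the proof of the claim. The tree $T^* = c[(B^*_j)_{j \in J}]$ has the same type as $T$. So it belongs to $\cL$, and carries an exact network by Proposition \ref{p:exact}. The transfer described in the proof of the claim, with the formal parent omitted, yields a small network on $T$.
\end{proof}

\subsection{Describing networks by formulas}

\begin{prop}
\label{p:formula}
There is a fixpoint-free formula $\beta$, with additional variables, such that a tree belongs to $\cL$ iff $\beta$ is true at all its states under some valuation of the additional variables.
\end{prop}

\begin{proof}
A \emph{label} $s$ consists of a colour $c_s$, a residue $e_s \in \mathbb{Z}_3$, a number $i_s \in \{1,\ldots,n\}$, and a family $(p^s_j)_{j \in J_s}$ that is coherent for $c_s$, where $J_s \subseteq \{0,\ldots,n\}$. There are finitely many labels. For $j \geq 1$, write $s \to_j s'$ if
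$$j \in J_s, \qquad 0 \in J_{s'}, \qquad i_{s'} = j, \qquad e_{s'} = e_s + 1, \qquad p^{s'}_0 = \overline{p^s_j}.$$
Write $s \to_0 s'$ if $s' \to_j s$ for some $j \geq 1$. Since $1 \neq -1$ in $\mathbb{Z}_3$, for given $s$ and $s'$ there is at most one $j \geq 0$ with $s \to_j s'$.

Take a new variable $q_s$ for each label $s$. Let $\gamma_c$ be the conjunction of literals that describes the colour $c$, and put $\theta_{s,j} = \bigvee \{q_{s'} \mid s \to_j s'\}$. The formula $\beta$ says that exactly one of the $q_s$ is true, and that for every $s$:
$$q_s \;\rightarrow\; \gamma_{c_s} \wedge \bigwedge_{d \in \{\mathsf{F},\mathsf{B}\}} \nabla^d \{\theta_{s,j} \mid j \in J_s \text{ and } p^s_j \text{ has direction } d\}.$$

Suppose that $T \in \cL$. Choose a root, and a small network as in Proposition \ref{p:small}. Label each state $v$ by its colour, its distance from the root modulo $3$, the index that its parent assigns to it (or $1$ if $v$ is the root), and its family of ports. If neighbours $v,u$ have labels $s,s'$, then $s \to_{\pi_v(u)} s'$. Since each $\pi_v$ is surjective, $\beta$ holds everywhere.

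Conversely, suppose that $\beta$ holds everywhere in an expansion of $T$. Give a state $v$ with label $s$ the family of $s$. If a neighbour $u$ has label $s'$, then by the box parts of the cover modalities there is a $j$ with $s \to_j s'$ such that $p^s_j$ has direction $d(v,u)$. This $j$ is unique, and we put $\pi_v(u) = j$. The diamond parts make $\pi_v$ surjective. The ports $p(v,u)$ and $p(u,v)$ are mates by the definition of the relations $\to_j$. We have thus defined a network, and $T \in \cL$ by Proposition \ref{p:sound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, parts 1 and 2]
A projective class is clearly $\MSO$-definable. It is closed under preimages, since a valuation of the additional variables can be pulled back along a bounded morphism.

Conversely, let $\cK$ be defined by the $\MSO$ formula $\varphi(x)$ and closed under preimages. Take a new propositional variable $z$, and let $\cL$ be the class of trees over $\Prop \cup \{z\}$ in which $\varphi$ holds at every state where $z$ is true. This class satisfies the assumptions of the present section. Furthermore, $(T,r) \in \cK$ iff some expansion of $T$ in which $z$ is true at $r$ belongs to $\cL$: from left to right, make $z$ true at $r$ only. So if $\beta$ is the formula given by Proposition \ref{p:formula}, then $z \wedge \mathsf{A}\beta$ shows that $\cK$ is projective.

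This proves part 1, and part 2 follows by Proposition \ref{p:invariance}.
\end{proof}

\section{Beyond the two-way $\mu$-calculus}

\subsection{Pointer systems}

We now use Proposition \ref{p:section} to produce invariant properties. The essential restriction is that each state asks for at most one witness.

\begin{defi}
A \emph{pointer system} consists of a finite set $\Lambda$, a subset $\Lambda_c \subseteq \Lambda$ for each colour $c$, and a partial function $\nxt$ that takes a colour and an element of $\Lambda$ to an element of $\Lambda$. A \emph{solution} on a tree is a map $\lambda$ from its states to $\Lambda$ such that, for each state $v$ with colour $c$:
\begin{itemize}
\item $\lambda(v) \in \Lambda_c$;
\item if $\nxt(c,\lambda(v))$ is defined, then it equals $\lambda(u)$ for some neighbour $u$ of $v$.
\end{itemize}
\end{defi}

\begin{prop}
\label{p:pointer}
For any pointer system, the class of pointed trees that have a solution is $\MSO$-definable and invariant.
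\end{prop}

\begin{proof}
Definability is clear. By Proposition \ref{p:invariance} it suffices to show that, if $f : T \to T'$ is a bounded morphism between trees, then $T$ has a solution iff $T'$ has one. If $\lambda'$ is a solution on $T'$, then $\lambda' \circ f$ is a solution on $T$.

Suppose that $\lambda$ is a solution on $T$. At every state where the second condition asks for a neighbour, choose one that meets it. Take a preference for $f$ that selects all the chosen neighbours, and let $S$ be the subtree given by Proposition \ref{p:section}. Since $S$ is closed under preferred neighbours, $\lambda$ restricts to a solution on $S$. But $S$ is isomorphic to $T'$.
\end{proof}

For $m \geq 1$, a \emph{fence} of length $m$ is a tree with states $0,\ldots,m$, in which consecutive states are joined by an edge from the even to the odd one, the variable $a$ is true only at $0$, and the variable $b$ is true only at $m$. Its \emph{word} is the sequence of its colours. We write $F_m$ for the fence of length $m$ over $\Prop = \{a,b\}$.

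\begin{exam}
\label{e:three}
The property $(\ast)$ is solvability of the following pointer system. We take $\Lambda = \mathbb{Z}_3$, with $\Lambda_c = \{0\}$ if $c$ contains $a$ or $b$, and $\Lambda_c = \mathbb{Z}_3$ otherwise. We put $\nxt(c,e) = e+1$ if $b \notin c$, and leave it undefined otherwise.

On $F_m$, any solution satisfies $\lambda(i) = i \bmod 3$. Indeed $\lambda(0) = 0$. If the equation holds up to some $i < m$, then the neighbour of $i$ with label $i+1$ cannot be the state $i-1$, and so it is the state $i+1$. Hence $F_m$ satisfies $(\ast)$ iff $3$ divides $m$.
\end{exam}

More generally, invariance on trees places no restriction at all on what $\MSO$ can say about fences.

\begin{prop}
For every regular language of words over the set of colours, there is a pointer system that is solvable on a fence iff the word of the fence is in the language.
\end{prop}

\begin{proof}
Take a deterministic automaton for the language, with state set $A$, initial state $\iota$ and transition function $\delta$. Put $\Lambda = A \times \mathbb{Z}_3$. Let $(\sigma,e) \in \Lambda_c$ iff both of the following hold: $a \in c$ implies $(\sigma,e) = (\iota,0)$, and $b \in c$ implies that $\delta(\sigma,c)$ is accepting. Put $\nxt(c,(\sigma,e)) = (\delta(\sigma,c),e+1)$ if $b \notin c$, and leave it undefined otherwise. As in Example \ref{e:three}, the only candidate for a solution labels $i$ with the state reached after reading the first $i$ colours, together with $i \bmod 3$. This is a solution iff the word is accepted.
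\end{proof}

\subsection{Models with cycles}

The situation changes as soon as invariance is also required for models with cycles. We shall describe a single graph that can be stretched in two ways, so as to map onto $F_m$ in one case and onto $F_{m+2}$ in the other.

\begin{prop}
\label{p:period}
Let $\varphi(x)$ be a $\GSO$ formula whose truth is invariant under surjective bounded morphisms between finite irreflexive and asymmetric models. Then for all sufficiently large $m$, $\varphi$ holds at $0$ in $F_m$ iff it holds at $0$ in $F_{m+2}$.
\end{prop}

\begin{proof}
Let $N$ be given by (F2), and let $m \geq 6N$. Consider the undirected graph $G$ in which each of $u,v$ is adjacent to each of $x_1,x_2,y_1,y_2$, and which has four further vertices: a leaf $a_i$ adjacent to $x_i$ and a leaf $b_i$ adjacent to $y_i$, for $i = 1,2$. Define two height functions on $G$:
$$
\begin{array}{c|cccccccc}
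 & a_i & x_1 & x_2 & u & v & y_1 & y_2 & b_i \\ \hline
h  & 0 & N+1  & 3N+1 & 4N+1 & 2N   & 5N   & 3N   & m \\
h' & 0 & 3N+1 & N+1  & 4N+1 & 2N+2 & 3N+2 & 5N+2 & m+2
\end{array}
$$
For either function, every vertex that is not a leaf has both a lower and a higher neighbour. Indeed, $x_i$ lies between $a_i$ and $u$, and $y_i$ lies between $v$ and $b_i$. For $h$, both $u$ and $v$ lie between $x_1$ and $y_1$. For $h'$, both lie between $x_2$ and $y_2$.

We build a model $H$ from $G$ and $h$. Replace each edge of $G$ by a path whose length is the difference in height of its end points, and extend $h$ so that it changes by one at each step of the path. Direct every edge from its end of even height to its end of odd height. Make $a$ true at $a_1,a_2$ only, and $b$ true at $b_1,b_2$ only. These are exactly the states of height $0$ and $m$, respectively. Every other state, say of height $i$, has neighbours of heights $i-1$ and $i+1$. Hence $h$ is a bounded morphism from $H$ onto $F_m$. In the same way we obtain a model $H'$ and a bounded morphism $h'$ from $H'$ onto $F_{m+2}$. Both maps send $a_1$ to $0$.

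Each of the twelve edges of $G$ has become a wire in $H$ and a wire in $H'$. The pairs of lengths are as follows, where a column names one end of the edge and a row names the other:
$$
\begin{array}{c|cc}
 & x_1 & x_2 \\ \hline
\text{leaf} & (N+1,\,3N+1) & (3N+1,\,N+1) \\
u & (3N,\,N) & (N,\,3N) \\
v & (N-1,\,N-1) & (N+1,\,N+1)
\end{array}
$$
$$
\begin{array}{c|cc}
 & y_1 & y_2 \\ \hline
\text{leaf} & (m-5N,\,m-3N) & (m-3N,\,m-5N) \\
u & (N-1,\,N-1) & (N+1,\,N+1) \\
v & (3N,\,N) & (N,\,3N)
\end{array}
$$
In every pair, the lengths are at least $N-1$ and congruent modulo $N$. Also, $h$ and $h'$ have the same parity at each vertex of $G$, so corresponding wires start in the same direction. By twelve applications of (F2), $\varphi$ holds at $a_1$ in $H$ iff it holds at $a_1$ in $H'$. The result now follows from the invariance of $\varphi$ under $h$ and $h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part 3]
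The class is $\MSO$-definable and invariant by Proposition \ref{p:pointer} and Example \ref{e:three}. For every $j \geq 1$ it contains $(F_{3j},0)$ but not $(F_{3j+2},0)$. By Proposition \ref{p:period}, it is not defined by a $\GSO$ formula that is bisimulation-invariant on all finite models. The translation of any formula of the two-way $\mu$-calculus is such a formula.
\end{proof}

\section{Some consequences}

The counterexample does not depend on the directions of the edges. It therefore applies to the ordinary $\mu$-calculus over \emph{undirected trees}, by which we mean finite models whose relation is the symmetric adjacency relation of a tree.

\begin{coro}
Over finite undirected trees, bisimulation-invariant $\MSO$ is strictly more expressive than the modal $\mu$-calculus.
\end{coro}

\begin{proof}
Given two bisimilar pointed undirected trees, direct each edge from its end at even distance from the point to its end at odd distance. The pairs in the bisimulation whose distances have the same parity form a two-way bisimulation between the resulting trees. So $(\ast)$ is invariant over undirected trees. If a modal $\mu$-formula defined it there, then reading $\Diamond\psi$ as $\fdia\psi \vee \bdia\psi$ would give a formula contradicting Theorem \ref{t:main}.
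\end{proof}

For guarded fixpoint logic and guarded bisimulation we refer to \cite{gho}. We use only that its formulas translate into $\GSO$ and are invariant under guarded bisimulation. Call a model \emph{acyclic} if its Gaifman graph is a forest.

\begin{coro}
There is an $\MSO$ sentence that is invariant under guarded bisimulation over finite acyclic models, but is not equivalent over these models to any sentence of guarded fixpoint logic.
\end{coro}

\begin{proof}
Let the sentence say that $R$ is irreflexive and asymmetric, and that a labelling as in $(\ast)$ exists. The first condition is guarded. Given the first, the second says that every connected component is a tree satisfying $(\ast)$. If two models are guarded bisimilar, then each state of either is two-way bisimilar to a state of the other. So the sentence is invariant by Proposition \ref{p:pointer}.

In an irreflexive and asymmetric model the guarded sets are the singletons and the edges. The restrictions to these sets of a surjective bounded morphism between two such models form a guarded bisimulation. Hence Proposition \ref{p:period} applies to every sentence of guarded fixpoint logic, and none of them agrees with $(\ast)$ on all the $F_m$.
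\end{proof}

Finally, Theorem \ref{t:main} gives an effective description of the invariant fragment.

\begin{coro}
It is decidable whether an $\MSO$ formula defines an invariant class of pointed trees.
\end{coro}

\begin{proof}
Run two searches in parallel. The first looks for bisimilar pointed trees on which the formula disagrees. The second looks for two $\Flat$-formulas showing that the class and its complement are projective, and tests each candidate pair using (F3). By part 2 of Theorem \ref{t:main}, exactly one of the searches succeeds.
\end{proof}

\section{Future research}

We end with some questions that this work leaves open.
\begin{itemize}
\item Is every $\MSO$ formula that is two-way bisimulation-invariant on all finite models equivalent there to a formula of the two-way $\mu$-calculus? We do not know this even if the equivalence is only required on trees. By Theorem \ref{t:main}, a proof of this weaker statement would already have to use invariance on models with cycles.
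\item The models in the proof of Proposition \ref{p:period} are planar and have tree-width two, so $(\ast)$ has no invariant extension to either of those classes. Are there other counterexamples for planar models, or for each fixed bound on the tree-width?
\item Can one decide whether an invariant $\MSO$ property of trees is definable in the two-way $\mu$-calculus?
\item Is there a natural modal language for the invariant fragment in which invariance is evident from the syntax, and does it have a complete axiomatization? Pointer systems suggest one kind of operator that such a language might contain.
\end{itemize}

\end{document}
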